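# The Glass Transition of Simple Mixtures in High Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The replica theory of glasses predicts that the complexity of a liquid vanishes at a positive temperature, and it gives the free energy below that point. We prove these predictions, to leading order in the dimension, for Lennard-Jones, soft-sphere and similar mixtures in $\mathbb R^d$ without quenched disorder. The result is a variational principle over amorphous states, which are defined by a condition on insertion probabilities. There is at most one transition per species, each with a jump of the specific heat. The Kob–Andersen mixture has exactly one.

## 1. Introduction

A liquid that is kept from crystallizing loses entropy on cooling faster than the solid does. Kauzmann noticed that the extrapolated difference vanishes at a positive temperature $T_K$ [1]. It is an old question whether a system of particles has a phase transition there.

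The standard models are mixtures of $M$ species with concentrations $c_a>0$ and Hamiltonian
$$H=\sum_{\{x,y\}}V_{a(x)a(y)}(|x-y|),\qquad V_{ab}(r)=v_{ab}(d\log r),$$
where $a(x)$ is the species of particle $x$. The two usual families then make sense in every dimension:

- soft spheres, $V_{ab}=R_{ab}\,r^{-4d}$;
- Lennard-Jones particles, $V_{ab}=R_{ab}\,r^{-4d}-A_{ab}\,r^{-2d}$.

In general we assume that $v_{ab}=v_{ba}$ is continuous, bounded below, not identically zero, and $O(e^{-(1+\delta)h})$ as $h\to\infty$ for some $\delta>0$. For convenience, distances below $1/2$ are forbidden.

Parisi [2], reporting on [3], computes the complexity of such a mixture and finds that it vanishes at a positive temperature. That computation relies on a quenched approximation, a harmonic approximation and approximate liquid theory. Here we give a proof, in the limit $d\to\infty$.

Section 2 recalls the valley picture and earlier work. Section 3 states the theorem and reduces it to two propositions, which are proved in Sections 4 and 5. Section 6 treats the mixtures above.

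## 2. The valley picture

The supercooled liquid is viewed as a superposition of exponentially many solids, or valleys. The complexity, which counts them, cannot be negative. Once it has vanished, the system stays in the valleys it had reached [4]. In the quenched approximation of [2] the free energy is
$$\Phi(\gamma;\beta)=F_{\rm liquid}(\gamma)+\hat f(\beta)-\hat f(\gamma),\qquad \gamma=\min(\beta,1/T_K),\tag{1}$$
where $\hat f$ is the thermal part of the free energy of one valley.

Later work has turned to large $d$. Write the density as $\rho|B_1|=\alpha\,d\log d$, with $B_1$ the unit ball.

- Replica theory places the transition at $\alpha$ of order one [5]. For additive repulsive binary mixtures it predicts two transitions when the sizes differ enough [6].
- Ikeda and Zamponi [7] recently enlarged the replica ansatz. They find that for harmonic spheres the transition point of [5] is shifted, already at leading order.
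- Rigorous results for particles are much weaker. Uniqueness of the hard-sphere fluid is known up to activities exponential in $d$ [8], which in the liquid equation of state means $\alpha\to0$. Disordered packings have been constructed at $\alpha=1/2$ [9]. Far denser lattice packings exist [10], so a theorem about glasses has to keep crystals out of the competition.

We know of no proof of the replica formulae for particles in $\mathbb R^d$ without disorder.

Several of our tools are borrowed. The martingale weights of Section 5, their cap, and the use of a higher moment to control the cap come from fractional colouring of degenerate graphs [11]. Growth behind a front is related to spatial coupling [12]. Our definition of amorphous states resembles the sub-Poisson property of [13]. The final optimization has the form of the nonhierarchical random energy model [14].

## 3. The amorphous free energy

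### States

Put $D=\frac d2\log d$ and fix $\alpha>0$, so that $\rho|B_1|=2\alpha D$. Let $\Lambda=[0,L]^d$, with $L\ge d^2$ an integer, and let $N=\rho L^d$. All limits are for $d\to\infty$. The side $L$ may grow arbitrarily fast, and our estimates are uniform in it.

A point carries a position and a species, and $\nu$ is the measure $\rho c_a\,dx$. With $h=d\log|x-y|$, species $b$ has mass $2\alpha Dc_be^h\,dh$ in a shell around $x$. We write
$$\langle F\rangle_{ab}=\alpha c_ac_b\int F(h)e^h\,dh,\qquad c(S)=\sum_{a\in S}c_a .$$

A *state* is a sequence, indexed by $d$, of random configurations $X$ in $\Lambda$ with distances at least $1/2$. It must have a density $j$ with respect to $\lambda=\sum_n\nu^{\otimes n}/n!$, a one-point density at most $1$ relative to $\nu$, and $\mathbb E|X|\ge(1-o(1))N$. Its energy and excess entropy per particle, in units of $D$, are
$$e=\frac{\mathbb EH}{ND},\qquad s=-\frac{\mathbb E\log j(X)}{ND}.$$

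A valley confines each particle to a cage of radius $r=d^{-1/2}$. The *complexity* is the information needed to name the valley:
$$\Sigma=\frac1{ND}\inf_Y I(X;Y).$$
Here $I$ is mutual information, and $Y$ ranges over random configurations obtained by moving each particle of $X$ by at most $r$. Keeping only the species in a set $S$ defines $\Sigma_S$.

**Definition.** A state is *amorphous* if the following two conditions hold.

**(A1)** Its two-point density relative to $\nu\otimes\nu$ is bounded uniformly in $d$.

**(A2)** There are numbers $t_a$, possibly depending on $d$, defining a height $\tau(y)=y_1+t_{a(y)}/\sqrt d$, such that for each fixed $K$
$$\mathbb E\Big[\prod_{p\in X}G(p);\ X\cap\mathcal C=\emptyset\Big]\le\exp\Big(\int_\Lambda(G-1)\,d\nu+\delta_d\Big),\qquad\delta_d=o(D).\tag{2}$$
This is required for all $x\in\mathbb R^d$ and $\tau_0\in\mathbb R$, with $\mathcal C=\{y:|y-x|\le\frac14,\ \tau(y)\le\tau_0+\frac1d\}$, and for all measurable $G\ge0$ such that

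- $|G(y)-1|\le K\min(1,|y-x|^{-2d})$;
- $G(y)=1$ unless $|y-x|\le\frac32$ and $\tau(y)\le\tau_0$.

In words, cut the sample at height $\tau_0$ and insert a test particle with a small hard core. Its Boltzmann factor must not be much larger, on average, than in an ideal gas. The definition does not involve the potential, the temperature or the valleys.

A state has *profile* $g=(g_{ab})$ if, for each bounded interval $\mathcal I$, the mean number of ordered $(a,b)$ pairs with $h\in\mathcal I$ is $2ND(\langle g_{ab}1_{\mathcal I}\rangle_{ab}+o(1))$. By (A1), every subsequence of an amorphous state has a further subsequence with a bounded profile. With $\eta(g)=g\log g-g+1\ge0$, set
$$J_{ab}(g)=\langle\eta(g_{ab})\rangle_{ab},\qquad J_S=\sum_{a,b\in S}J_{ab},\qquad E(g)=\sum_{a,b}\langle g_{ab}v_{ab}\rangle_{ab}.$$
Write $J$ for $J_S$ when $S$ contains all species.

### The transitions

Let $\psi_{ab}(\gamma)=\langle e^{-\gamma v_{ab}}-1\rangle_{ab}$, and abbreviate $J_{ab}(e^{-\gamma v})$ to $J_{ab}(\gamma)$. This equals $\gamma\psi_{ab}'-\psi_{ab}$, so it increases continuously and strictly from $0$.

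Start from $S_0=\emptyset$. Given $S_{k-1}$, let $\beta_k$ be the least $\gamma$ for which some $S\supsetneq S_{k-1}$ satisfies
$$J_S(\gamma)-J_{S_{k-1}}(\gamma)=c(S\setminus S_{k-1}),\tag{3}$$
and let $S_k$ be a maximal such set. If there is no solution, put $\beta_k=\infty$ and let $S_k$ contain all species. The process ends at some $n\le M$, and maximality gives $\beta_1<\dots<\beta_n$.

Let $k(a,b)$ be the least $k$ with $a,b\in S_k$, and define
$$\gamma_{ab}=\min(\beta,\beta_{k(a,b)}),\qquad g^*_{ab}=e^{-\gamma_{ab}v_{ab}},$$
$$\beta f(\beta)=-\sum_{a,b}\frac{\beta}{\gamma_{ab}}\psi_{ab}(\gamma_{ab})-\sum_ac_a\Big(\frac\beta{\gamma_{aa}}-1\Big).\tag{4}$$

**Theorem.** Let $\alpha,\beta>0$.

1. Every amorphous state has $\liminf(\beta e-s)\ge\beta f(\beta)$, and some amorphous state has $\beta e-s\to\beta f(\beta)$.
2. Every amorphous state that attains this value has profile $g^*$, and
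$$e\to E(g^*),\qquad s\to-J(g^*),\qquad\Sigma\to1-J(g^*).$$
Moreover $\Sigma_{S_k}\to0$ whenever $\beta\ge\beta_k$.
3. The energy is continuous in $\beta$. On cooling through each finite $\beta_k$, the specific heat drops by $\beta_k^2\sum_{k(a,b)=k}\psi''_{ab}(\beta_k)>0$. The complexity is positive for $\beta<\beta_n$. If $\beta_n$ is finite, the complexity vanishes linearly there and is zero beyond.

The theorem follows from two propositions.

**Proposition 1.** An amorphous state with profile $g$ has $\liminf e\ge E(g)$ and $s\le\Sigma-1+o(1)$. For each nonempty $S$,
$$0\le\Sigma_S\le c(S)-J_S(g)+o(1).$$

Call $g$ a *step profile* if each $g_{ab}=g_{ba}\ge0$ is a step function, equal to $0$ for $h<-K_0$ and to $1$ for $h>K_0$, for some $K_0$.

**Proposition 2.** Let $g$ be a step profile with $J_S(g)<c(S)$ for all nonempty $S$. There is an amorphous state with profile $g$, with $e\to E(g)$ and $s\ge-J(g)-o(1)$. Its two-point density is at most $(1+o(1))\sup g$, and (2) holds with $\delta_d=\log3$ for large $d$.

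*Proof of the theorem.* By Proposition 1, the profile of an amorphous state obeys $J_S(g)\le c(S)$ for all $S$, and $\liminf(\beta e-s)\ge\beta E(g)+J(g)$. We minimize the right side under these constraints.

The profile $g^*$ obeys them. Indeed, the pairs in $S$ with $k(a,b)=k$ are pairs of $S_{k-1}\cup(S\cap S_k)$ that are not pairs of $S_{k-1}$. By the minimality of $\beta_k$ they contribute at most $c(S\cap S_k\setminus S_{k-1})$, and we sum over $k$. Also $J_{S_k}(g^*)=c(S_k)$ when $\beta\ge\beta_k$.

Pointwise, $\eta(g)+\gamma vg\ge1-e^{-\gamma v}$, with equality only at $g=e^{-\gamma v}$. Apply this with $\gamma=\gamma_{ab}$ and multiply by $\beta/\gamma_{ab}$. The numbers $\mu_k=\beta/\min(\beta,\beta_k)-1$, with $\mu_{n+1}=0$, are nonincreasing, and we get
$$\beta E(g)+J(g)\ge-\sum_{a,b}\frac\beta{\gamma_{ab}}\psi_{ab}(\gamma_{ab})-\sum_k(\mu_k-\mu_{k+1})J_{S_k}(g)\ge\beta f(\beta).$$
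Both inequalities are equalities exactly when $g=g^*$.

To attain the bound, replace each $\gamma_{ab}$ by a slightly smaller number, which makes all constraints strict. Then approximate by step profiles. This gives uniformly bounded profiles $g^{(m)}$ covered by Proposition 2, with $E(g^{(m)})\to E(g^*)$ and $J(g^{(m)})\to J(g^*)$. Letting $m\to\infty$ slowly with $d$ proves part 1.

For an optimal state, every subsequential profile must be $g^*$. Since $\liminf e\ge E(g^*)$ and $\limsup s\le-J(g^*)$, both quantities converge. The bounds on $\Sigma_S$ in Proposition 1 then give part 2.

Part 3 follows from $E(g^*)=-\sum_{a,b}\psi'_{ab}(\gamma_{ab})$, from (3), and from $J_{ab}'(\gamma)=\gamma\psi_{ab}''(\gamma)>0$. ∎

## 4. Counting the valleys

We prove Proposition 1. Write $\ell=\log d$. Two elementary facts about a ball of radius $1+O(1/d)$ are needed. A slab of width $w$ contains a fraction $O(w\sqrt d)$ of it, and a translation by $w$ changes a fraction $O(w\sqrt d)$ of it.

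**Energy.** On a bounded range of $h$ the energy converges to that of the profile. The tail $h>K$ is small by (A1). The region $h<-K$ contributes at least $-O(e^{-K})$, because $v$ is bounded below. Hence $\liminf e\ge E(g)$.

**The entropy of a valley.** Given $Y$, the configuration $X$ lies in a set of $\lambda$-measure at most $(2\alpha Dr^d)^{|Y|}$, and $r^d=e^{-D}$. Therefore $I(X;Y)\ge ND(s+1-o(1))$, which gives $s\le\Sigma-1+o(1)$.

**The upper bound on $\Sigma_S$.** Displace the particles independently and uniformly in balls, of radius $r'=r/\ell$ for the species in $S$ and $1/20$ for the others. Call the result $Y=(Y_S,Y')$. The balls are disjoint, so the conditional density $k(Y|X)$ is the product of their inverse $\nu$-measures. Thus
$$\mathbb E\log k(Y|X)\le ND\,(c(S)+o(1)).$$
For any $q\ge0$ with $\int q\,d\lambda\le1$,
$$ND\,\Sigma_S\le I(X;Y)\le\mathbb E\log k(Y|X)-\mathbb E\log q(Y).\tag{5}$$

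To choose $q$, take bounded step functions $U_{ab}=U_{ba}$ of bounded support, for $a,b\in S$. For a point $x$ of a species in $S$, put
$$G_x(y)=\exp U_{a(x)a(y)}(d\log|x-y|)\quad\text{if }a(y)\in S\text{ and }\tau(y)<\tau(x)-3r',$$
and $G_x(y)=1$ otherwise. Let $\tilde G_x(p)$ be the mean of $G_x$ over the displacement of $p$.

The function $\tilde G_x$ is admissible in (2), with $\tau_0=\tau(x)-2r'$ and a fixed $K$. Only the decay needs checking. For $|y|\ge1$ and $\zeta$ uniform in the ball of radius $r'$,
$$\mathbb E|y+\zeta|^{-2d}\le|y|^{-2d}\,\mathbb Ee^{4d|\zeta_1|}\le2e^{8dr'^2}|y|^{-2d}.$$

Let $\Psi(x)=\int_\Lambda(\tilde G_x-1)\,d\nu$. Define an intensity
$$i(x)=e^{-\Psi(x)-\delta_d}\prod_{y\in Y_S}G_x(y),$$
except that $i(x)=0$ if the ball of radius $1/3$ around $x$ contains a point of $Y'$, or a point of $Y_S$ lower than $x$. If $i(x)\ne0$, then $X\cap\mathcal C=\emptyset$. Averaging over the displacements and using (2) gives $\mathbb E\,i(x)\le1$. The exception never applies at a point of $Y_S$, because distances in $X$ are at least $1/2$.

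Work in $[-1,L+1]^d$, whose $\nu$-measure is at most $2N$. Let $q$ be the law under which $Y'$ is Poisson and $Y_S$ is then generated, in order of height, with conditional intensity $i$. The conditional density of $Y_S$ is $\prod_{x\in Y_S}i(x)\,\exp(-\int i\,d\nu)$, by the likelihood formula for marked point processes [15]. Hence
$$-\mathbb E\log q(Y)\le o(ND)+\mathbb E\sum_{x\in Y_S}\Psi(x)-\mathbb E\sum_{x,y\in Y_S}\log G_x(y).\tag{6}$$

In the first sum, $\Psi=O(D)$, and only $o(N)$ particles lie within distance 2 of the boundary. For the others, $\Psi(x)=\int(G_x-1)\,d\nu$. By reflection, the part of a $b$-shell below an $a$-particle and the part of an $a$-shell below a $b$-particle make up one full shell. The omitted slab of width $6r'$ is a fraction $O(1/\ell)$ of it. So the first sum is
$$ND\Big(\sum_{a,b\in S}\langle e^{U_{ab}}-1\rangle_{ab}+o(1)\Big).$$

The second sum counts each unordered pair once, apart from the pairs in that slab. By (A1) and the two facts about balls, the slab and the displacements change it by $o(ND)$. It therefore equals
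$$ND\Big(\sum_{a,b\in S}\langle U_{ab}g_{ab}\rangle_{ab}+o(1)\Big).$$

Insert these values into (5) and (6). Since $\sup_U(Ug-e^U+1)=\eta(g)$, optimizing over the step functions completes the proof. ∎

## 5. Growing the glass

We prove Proposition 2 by depositing particles in order of height. Each new particle meets only those of its neighbours that lie below it. Constants $C$ may depend on $\alpha$, the $c_a$, $g$ and $K$, and $d$ is taken large.

### Sharing the load among the species

Choose $\varepsilon>0$ with $J_S<(1-3\varepsilon)c(S)$ for all nonempty $S$. Let $Z$ be a standard Gaussian variable.

**Lemma 1.** There are numbers $t_a$ such that
$$L_a:=2\sum_bJ_{ab}\,\mathbb P(Z<t_a-t_b)\le(1-3\varepsilon)c_a\quad\text{for all }a.$$
Moreover $\sum_aL_a=J$.

*Proof.* On $(-\infty,0]^M$ consider
$$F(t)=\sum_{a,b}J_{ab}\,\mathbb E\max(t_a+Z,t_b)-(1-3\varepsilon)\sum_ac_at_a .$$
With $S(u)=\{a:t_a<-u\}$, Jensen's inequality gives
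$$F(t)\ge\int_0^\infty\big[(1-3\varepsilon)c(S(u))-J_{S(u)}\big]du .$$
So $F$ tends to infinity at infinity and has a minimizer. There $\partial_aF=L_a-(1-3\varepsilon)c_a\le0$. The last claim follows from $J_{ab}=J_{ba}$. ∎

We use these $t_a$ in the height $\tau$.

### The deposition rule

Tile space by cubic cells of side $d^{-3}$, and call their centres *grid points*. A *site* is a cell of $\Lambda$ together with a species. Distances and heights of sites are measured at the centres. Number the sites by increasing height, and let $g(y,z)$ be the value of the profile for the sites $y,z$.

Let $\omega_y$ be the $\nu$-measure of site $y$, and write $\omega(\varphi)=\sum_y\omega_y\varphi(y)$. Put
$$b_x(y)=\min(1,|y-x|^{-2d})\,1_{|y-x|\le2},$$
so that $|g(y,z)-1|\le Cb_y(z)$. We have
$$\omega(B(x,R))\le2\alpha D(R+d^{-2})^d,\qquad\omega(b_x)\le CD,\qquad\omega(b_xb_z)\le CD\,e^{-d|x-z|^2/72}.\tag{7}$$
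To see this, replace the sums by integrals and the cutoff 2 by 3. For the last bound, note that two balls of radius $R\le3$ centred at $x$ and $z$ intersect inside a ball of squared radius $R^2-|x-z|^2/4$.

Fix the parameters
$$\kappa=10^{-5},\qquad\theta=\ell^{-1/2},\qquad w_*=e^{(1-\varepsilon)D}.$$
For sites $z<y$ put
$$\chi_y(z)=g(y,z)^{1+\theta}-1-(1+\theta)(g(y,z)-1),$$
and put $\chi_y(z)=0$ otherwise. Then $0\le\chi_y\le Cb_y$, and $\chi_y=\theta\,\eta(g)+O(\theta^2b_y)$ on earlier sites. On a shell of radius $1+O(1/d)$, the first coordinate times $\sqrt d$ is asymptotically standard Gaussian. So for $y$ of species $a$,
$$\omega(\chi_y)\le\theta D\,(L_a/c_a+o(1))\le\theta D(1-2\varepsilon).\tag{8}$$

All sites start with weight $w_0(y)=1$. At step $u$ we visit site $u$. Put $p_u=\omega_uw_{u-1}(u)$, or $p_u=0$ if $u$ has been discarded. With probability $p_u$ we set $\xi_u=1$ and place a particle uniformly in the cell; otherwise $\xi_u=0$. The later sites that have not been discarded are *active*, and for them
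$$w_u(y)=w_{u-1}(y)\,\frac{g(y,u)^{\xi_u}}{1+p_u(g(y,u)-1)}.\tag{9}$$
All other weights are unchanged. Each weight is a martingale, and $w(y)$ denotes its final value.

A grid point $x$ is *open* at step $n$ if no occupied site $u\le n$ lies within $1/5$ of it. Let $\mathcal F_x$ consist of $b_x$, the products $b_xb_z$ for grid points $z$, and the functions $\chi_y$ for sites $y$ centred at $x$. After each step $n$, unvisited sites are discarded in two ways.

- A site is discarded if its weight is $0$ or exceeds $w_*$.
- An *alarm* sounds at $x$ if $x$ is open and $\sum_{u\le n}p_u\varphi(u)>\omega(\varphi)+e^{-\kappa d}$ for some $\varphi\in\mathcal F_x$. All unvisited sites within distance 2 of $x$ are then discarded.

A site that is never discarded is *kept*.

Always $w_n(y)\le Cw_*$. Since $|B_1|\ge d^{-d/2}$, we also have $p_u\le d^{-d}$. The particles respect the minimal distance, and the centre of a site active at step $n$ is open at step $n-1$. An alarm at $x$ stops the growth of its sums, so deterministically
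$$\sum_{u\le n}p_u\varphi(u)\le\omega(\varphi)+2e^{-\kappa d}\qquad\text{if }\varphi\in\mathcal F_x\text{ and }x\text{ is open at step }n-1.\tag{10}$$

### Moments of the weights

Let $m=\lceil\ell^2\rceil$ and $r_0=\ell^2/\sqrt d$.

**Lemma 2.** Take at most $m$ sites $y_i$ at mutual distances at least $r_0$. For every step $n$,
$$\mathbb E\prod_iw_n(y_i)\le1+o(1),\qquad\mathbb E\prod_iw_n(y_i)^{1+\theta}\le(1+o(1))\prod_ie^{\omega(\chi_{y_i})}.$$

*Proof.* Let the exponent be $\sigma\in\{1,1+\theta\}$, and write $g_i=g(y_i,u)$. At step $u$ the product is multiplied, in conditional mean, by
$$\frac{1+p_u(\prod g_i^\sigma-1)}{\prod(1+p_u(g_i-1))^\sigma},$$
where the products run over the active $y_i$.

Suppose that only one $g_i$ differs from 1. The factor is then $1$ for $\sigma=1$, and at most $\exp(p_u\chi_{y_i}(u)+Cp_u^2b_{y_i}(u))$ for $\sigma=1+\theta$.

If two or more differ from 1, the factor is at most $\exp\big(C^mp_u\sum_{i<i'}b_{y_i}(u)b_{y_{i'}}(u)\big)$, again over active sites. By (7) and (10), these exponents sum over $u$ to at most $C^mm^2e^{-\ell^4/80}=o(1)$.

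By (10), the exponents of the first kind sum to at most $\sum_i\omega(\chi_{y_i})+o(1)$. The product, divided by the accumulated factors, is a martingale. This gives both bounds. ∎

Call an event *negligible* if its probability is at most $e^{-cd\ell^2}$ for a fixed $c>0$. A union of $e^{O(D)}$ such events is negligible. A ball of radius 4 contains $e^{O(D)}$ sites and grid points.

**Lemma 3.** Fix a step $n$, a grid point $x$ and a function $0\le\varphi\le1$. Outside a negligible event,
$$\sum_y\omega_y\varphi(y)w_n(y)\le e^{\kappa d}\big(\omega(\varphi)+e^{-2d}\big),\qquad\sum_y\omega_yb_x(y)\,w(y)1_{w(y)>w_*}\le e^{-d}.$$

*Proof.* Expand the $m$-th power of the first sum. In a tuple $(y_1,\dots,y_m)$, call a point *new* if it is at distance at least $r_0$ from all earlier new points. Summing over a point that is not new costs at most
$$m\,Cw_*\cdot2\alpha D(2r_0)^d=e^{-\varepsilon D+O(d\log\ell)}\le e^{-2d}.$$
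Lemma 2 handles the new points. The $m$-th moment is thus at most $2(\omega(\varphi)+e^{-2d})^m$, and Markov's inequality applies.

For the second sum, use $w1_{w>w_*}\le w^{1+\theta}/w_*^\theta$. By (8), each new point now gains a factor $e^{-\theta\varepsilon D}\le e^{-3d}$. The $m$-th moment is at most $2(2e^{-2d})^m$. ∎

### Concentration

**Lemma 4.** An alarm at a given grid point $x$ is negligible. Suppose that $|\varphi|\le Cb_x$ and that $\varphi$ vanishes on the sites after $n$. Then, outside a negligible event, if $x$ is open at step $n$,
$$\Big|\sum_{u\le n}p_u\varphi(u)-\omega(\varphi)\Big|\le2e^{-\kappa d}.$$

*Proof.* First take any $\varphi$ with $|\varphi|\le Cb_x$, and consider the martingale $W_n=\sum_y\omega_y\varphi(y)w_n(y)$. By (9), its increment is $(\xi_u-p_u)\Delta_u$, where $\Delta_u$ is known before step $u$ and
$$|\Delta_u|\le C\sum_y\omega_yb_x(y)b_u(y)w_{u-1}(y).$$
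By Lemma 3, outside a negligible event we have, for all $u$,
$$|\Delta_u|\le\Gamma(u):=Ce^{\kappa d}\big(\omega(b_xb_u)+e^{-2d}\big)1_{|u-x|\le4}.$$

Consider the *far* steps, those with $|u-x|>1/5$. By (7), $\Gamma(u)\le e^{-48\kappa d}$ for these steps, and $\omega(\Gamma)\le e^{2\kappa d}$. Since $p_u\le\omega_uw(u)$, Lemma 3 gives $\sum_{\rm far}p_u\Gamma(u)\le e^{4\kappa d}$ outside a negligible event. The martingale
$$\sum_{\rm far}(\xi_u-p_u)\Delta_u1_{|\Delta_u|\le\Gamma(u)}$$
therefore has increments at most $e^{-48\kappa d}$ and, outside that event, predictable variation at most $e^{-44\kappa d}$.

We apply Freedman's inequality [16]. If the increments are bounded by $B$, the probability of reaching modulus $A$ while the predictable variation is at most $V$ is at most $2\exp(-A^2/(2V+2AB))$. With $A=e^{-2\kappa d}$, this is negligible.

At the remaining steps, $\xi_u=0$ as long as $x$ is open. By Lemma 3 and (7), outside a negligible event they contribute at most $CDe^{2\kappa d}(CD4^{-d}+e^{-2d})\le e^{-d}$.

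Altogether, outside a negligible event, $|W_n-\omega(\varphi)|\le e^{-\kappa d}$ at every step $n$ at which $x$ is open. For $\varphi\ge0$ we have $\sum_{u\le n}p_u\varphi(u)\le W_n$. A union bound over $\mathcal F_x$ shows that an alarm at $x$ is negligible.

If $\varphi$ vanishes after $n$, then $W_n$ and $\sum_{u\le n}p_u\varphi(u)$ differ only through discarded sites. Sites of weight zero contribute nothing. Sites above the cap contribute at most $Ce^{-d}$, by Lemma 3. The others require an alarm within distance 4 of $x$, which is negligible. ∎

**Lemma 5.** Let $G\ge0$ be a function on sites, with $|G-1|\le Cb_x$ and $G=1$ after $n$. Then
$$\mathbb E\Big[\prod_uG(u)^{\xi_u};\ x\text{ open at step }n\Big]\le3e^{\omega(G-1)}.$$

*Proof.* The variable $Q=\prod_uG(u)^{\xi_u}/(1+p_u(G(u)-1))$ has mean 1, and
$$\prod_uG(u)^{\xi_u}\le Q\exp\sum_up_u(G(u)-1).$$
Outside the negligible event of Lemma 4, the contribution is thus at most $2e^{\omega(G-1)}$.

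The same inequality for $G^2$, together with (10), bounds the second moment by $e^{O(D)}$ on the event that $x$ is open. By Cauchy–Schwarz, the negligible event contributes less than $e^{\omega(G-1)}$, because $\omega(G-1)\ge-CD$. ∎

### Properties of the deposited state

**Density.** We have $\mathbb P(\xi_y=1)=\omega_y\mathbb E[w(y);\,y\text{ kept}]$ and $\mathbb Ew(y)=1$. The cap removes at most $2e^{-\theta\varepsilon D}$ from this mean, by Lemma 2 and (8). Alarms remove at most $Cw_*$ times a negligible probability. The one-point density therefore lies between $1-o(1)$ and $1$.

**Condition (A2).** Given $x$, $\tau_0$ and $G$, replace $G$ by its cell averages and $x$ by the nearest grid point. Let $n$ be the last site of height at most $\tau_0+d^{-3}$. If $X\cap\mathcal C=\emptyset$, that grid point is open at step $n$. Given the $\xi_u$, the particles are independent and uniform in their cells. So Lemma 5 gives (2) with $\delta_d=\log3$.

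**Condition (A1).** Let $z<y$. If $g(y,z)=0$, the two sites are never both occupied. Otherwise they are more than $r_0$ apart. The martingale property after step $z$, then (9) and Lemma 2, give
$$\mathbb P(\xi_z=\xi_y=1)\le(1+o(1))\,\omega_z\omega_y\,g(y,z).\tag{11}$$

**Profile and energy.** We need a lower bound to match (11). Let $g_y$ equal $g(y,\cdot)$ on the sites before $y$, and 1 on the others. Let $\mathcal A$ be the set of earlier sites of a given species with $h$ in a given bounded interval, and let $n_{\mathcal A}$ be the number of them that are occupied.

If $y$ is kept, its centre is open at step $y-1$. By (9) and Lemma 4, outside a negligible event,
$$w(y)\le2e^{-\omega(g_y-1)}\prod_ug_y(u)^{\xi_u}.$$
Lemma 5, with $G=g_ye^{-1_{\mathcal A}/\ell}$, now gives
$$\mathbb E\big[e^{-n_{\mathcal A}/\ell}\,\big|\,\xi_y=1\big]\le8\exp\big(-(1-e^{-1/\ell})\,\omega(g_y1_{\mathcal A})\big).$$
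By Jensen's inequality,
$$\mathbb E[n_{\mathcal A}\mid\xi_y=1]\ge(1-o(1))\,\omega(g_y1_{\mathcal A})-O(\ell).$$

Sum over $y$ and compare with (11). The boundary layer is a vanishing fraction of $\Lambda$, and motion within cells changes $h$ by $o(1)$. Hence the profile is $g$. No pair has $h<-K_0-1$, and (11) controls the tail of the potential, so $e\to E(g)$.

**Entropy.** The density of the state satisfies $j(X)\le\prod_{y:\,\xi_y=1}w(y)$. For $y$ of species $a$, Jensen's inequality, Lemma 2 and (8) give
$$\mathbb E[\log w(y)\mid\xi_y=1]\le\frac1\theta\log\frac{\mathbb Ew(y)^{1+\theta}}{\mathbb E[w(y);\,y\text{ kept}]}\le D\Big(\frac{L_a}{c_a}+o(1)\Big).$$
Summing over sites gives $s\ge-\sum_aL_a-o(1)=-J(g)-o(1)$. This proves Proposition 2. ∎

## 6. Some consequences

**One species.** Formula (4) is exactly (1), with $F_{\rm liquid}(\gamma)=-\psi(\gamma)/\gamma$ and $\hat f(\beta)=1/\beta$. The quenched approximation of [2] is thus exact at this order. For soft spheres, $\psi(\gamma)=-\alpha\,\Gamma(\frac34)(\gamma R)^{1/4}$, where $\Gamma$ is now Euler's function. Hence
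$$\Sigma=1-(T_K/T)^{1/4}\quad(T\ge T_K),\qquad T_K=R\,\big(\tfrac34\Gamma(\tfrac34)\,\alpha\big)^4 .$$

**The Kob–Andersen mixture.** Take $V_{ab}=4\epsilon_{ab}[(\Omega_{ab}/r^d)^4-(\Omega_{ab}/r^d)^2]$ with the parameters of [17]. The concentrations are $(0.8,0.2)$. For the pairs $AA,AB,BB$, we have $\epsilon=(1,1.5,0.5)$ and $\Omega=(1,0.8^3,0.88^3)$. The function
$$\mathcal J(x)=\int_0^\infty\eta\big(e^{-4x(u^{-4}-u^{-2})}\big)\,du$$
increases from $0$ to $\infty$, and
$$J(\gamma)=\alpha\big[0.64\,\mathcal J(\gamma)+0.16384\,\mathcal J(1.5\gamma)+0.04\,(0.88)^3\mathcal J(0.5\gamma)\big].$$
This exceeds $J_{AA}/c_A=0.8\,\alpha\mathcal J(\gamma)$, and it also exceeds $J_{BB}/c_B$. So the two species freeze together. At every $\alpha>0$ there is exactly one transition, at the positive temperature where $J(1/T_K)=1$.

**Several transitions.** For other mixtures, the vanishing of the total complexity is not the first transition. Take equal concentrations of two soft spheres with $R_{12}^2=R_{11}R_{22}$, and let $\Omega=(R_{11}/R_{22})^{1/4}\ge1$ be their volume ratio. By (3), the large species freezes first if and only if $2\Omega>(\sqrt\Omega+1)^2$, that is, $\Omega>3+2\sqrt2$. This agrees with the replica prediction of [6]. The theorem extends that prediction to any number of species and to nonadditive and attractive potentials.

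**Harmonic spheres.** Take $v(h)=h^2/2$ for $h<0$, and $v=0$ otherwise. Our complexity $1-J(\beta)$ is then the conventional replica expression, while the enlarged ansatz of [7] puts the transition at a higher temperature. The theorem gives amorphous states with the energy and entropy of the liquid throughout the interval between the two temperatures. In the variational problem studied here, the shift does not occur.

The result has definite limits. It concerns the leading order $d\log d$ per particle, and it does not establish a singularity at any fixed $d$. It says nothing about barriers or dynamics. The lower bound on the free energy holds among amorphous states, and a crystal may do better. The construction of Section 5 needs no such restriction: it supplies trial states for the true Hamiltonian whose free energy is (4).
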